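\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=80pt, bottom=90pt, left=70pt, right=70pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\qqed}{\hfill$\blacksquare$}
\newcommand{\ave}[1]{\langle#1\rangle}
\newcommand{\TEST}{\textsc{Testing Quadratic M${}_2$-Representability}}
\newcommand{\DECOMP}{\textsc{Decomposition}}
\newcommand{\LAM}{\textsc{Laminarization}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Testing quadratic M${}_2$-representability of binary VCSPs\\ via cliques and pivoting}
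\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary VCSP asks for a minimizer of a sum of unary and binary cost functions.
Hirai, Iwamasa, Murota, and \v{Z}ivn\'y showed that one can decide in $O(n^4)$ time whether a finite-valued instance is the sum of two quadratic M-convex functions, and find the summands when they exist. Here $n$ is the total size of the domains.

In this paper, we give a short, self-contained proof of their theorem, with the running time reduced to $O(n^3)$.
A Helly-type lemma lets us read off the terms of a representation greedily, and a single pass of simultaneous uncrossing turns a solution of a 2-SAT problem into the required laminar family.
\end{abstract}

\section{Introduction}\label{sec:intro}
In the \emph{valued constraint satisfaction problem (VCSP)}, one minimizes a sum of cost functions, each depending on a few variables (see~\cite{Z12}).
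The problem is NP-hard already in the following finite-valued binary form, where $A_1,\dots,A_r$ $(r\ge2)$ are nonempty finite sets.
\begin{description}
\item[Given:] Functions $F_p:A_p\to\R$ $(1\le p\le r)$ and $F_{pq}:A_p\times A_q\to\R$ $(1\le p<q\le r)$.
\item[Problem:] Minimize $F(i_1,\dots,i_r):=\sum_pF_p(i_p)+\sum_{p<q}F_{pq}(i_p,i_q)$.
\end{description}
Cooper and \v{Z}ivn\'y~\cite{CZ11} found a tractable class, defined by the joint winner property, and Iwamasa, Murota, and \v{Z}ivn\'y~\cite{IMZ18} explained its tractability by discrete convex analysis~\cite{M03}.
This led Hirai, Iwamasa, Murota, and \v{Z}ivn\'y~\cite{HIMZ} to a larger class, whose definition we now recall.

We regard $A_1,\dots,A_r$ as the \emph{parts} of a partition of $[n]:=\{1,\dots,n\}$, and identify vectors in $\{0,1\}^n$ with subsets of $[n]$.
An assignment is then a \emph{transversal}, that is, a set with exactly one element in each part.
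A function $g$ is \emph{quadratic} if
\begin{align}\label{eq:quadratic}
g(B)=\begin{cases}
\displaystyle\sum_{i,j\in B,\ i<j}b_{ij}+\sum_{i\in B}b_i&\text{if }|B|=r,\\
+\infty&\text{otherwise},
\end{cases}
\end{align}
where $b_i\in\R$ and $b_{ij}=b_{ji}\in\R\cup\{+\infty\}$.
It is \emph{M-convex} if, whenever $g(B)$ and $g(B')$ are finite and $i\in B\setminus B'$, some $j\in B'\setminus B$ satisfies
\begin{align}\label{eq:exchange}
g(B)+g(B')\ge g(B-i+j)+g(B'+i-j).
\end{align}
The instance $F$ is encoded by the quadratic function $f$ with $b_i=F_p(i)$ for $i\in A_p$, with $b_{ij}=F_{pq}(i,j)$ for $i\in A_p$, $j\in A_q$, $p<q$, and with $b_{ij}=+\infty$ within each part.
We call $f$ \emph{QR-M${}_2$-convex}, and $F$ \emph{quadratic M${}_2$-representable}, if $f$ is the sum of two quadratic M-convex functions.
Once the summands are known, M-convex intersection~\cite{M96} minimizes $f$ in polynomial time.
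What remains is the following problem.
\begin{description}
\item[\underline{\TEST}]
\item[Given:] A binary VCSP instance, encoded as $f$.
\item[Problem:] Find quadratic M-convex functions $f_1,f_2$ with $f=f_1+f_2$, or report that there are none.
\end{description}

The main theorem of~\cite{HIMZ} solves this problem in $O(n^4)$ time. We prove it with a better bound.
\begin{thm}\label{thm:main}
There is an $O(n^3)$-time algorithm for \TEST.
\end{thm}
The only outside result that we use is that a 2-SAT formula can be satisfied, or shown to be unsatisfiable, in time linear in its size~\cite{APT79}.

\paragraph{Overview.}
We keep the plan of~\cite{HIMZ}.
By its representation theorem, $f$ is QR-M${}_2$-convex exactly when its second differences come from a weighted laminar family, or equivalently from a tree with edge lengths.
\DECOMP\ finds the members of this family up to an equivalence, and \LAM\ chooses representatives that are laminar.
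Each of the three steps receives a shorter proof.

In Section~\ref{sec:rep}, we derive the representation directly from the exchange axiom.
We need neither the classification of quadratic M-convex functions into three types, nor the uniqueness of the representation, which is proved in~\cite{HIMZ} by convex closures and total unimodularity.

In Section~\ref{sec:decomp}, we use the fact that a second difference of $f$ is the signed length of the overlap of two directed paths in the tree.
The common overlap of any number of paths is the overlap of two of them (Lemma~\ref{lem:helly}), and so its length can be computed from $f$.
A maximal collection of overlapping paths then reveals one edge and its length. We subtract this term and repeat.
This replaces the algorithm for $r=2$ and the induction on $r$ by composition operations in~\cite[Section~3]{HIMZ}.

In Section~\ref{sec:lam}, we first obtain a 2-locally cross-free family by 2-SAT, as in~\cite{HIMZ}.
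Uncrossing a single pair can destroy this property.
For that reason, \cite[Sections~4.3 and~4.4]{HIMZ} introduces 3-local cross-freeness and develops a structure theory of special components and flowers, in order to select a suitable 2-SAT solution.
We show that the property survives when all members are uncrossed against one member at the same time (Lemma~\ref{lem:pivot}).
Hence any solution will do.

\paragraph{Related works.}
\begin{itemize}
\item
Theorem~\ref{thm:rep}, the two subproblems, cutting supports, the equivalence $\sim$, and 2-local cross-freeness with its reduction to 2-SAT are due to~\cite{HIMZ}.
So is the fact that a 2-locally cross-free family is laminarizable.
We know of no other proof of the main theorem of that paper.
The later work of Hirai and Iwamasa~\cite{HI} on quartet systems calls its $O(n^4)$-time laminarization algorithm as a subroutine.
\item
The link between quadratic M-convex functions and the four-point condition was established by Hirai and Murota~\cite{HM04} and, on $\{0,1\}^n$, by Iwamasa~\cite{I18}.
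The passage from this condition to a laminar family is the Farris transform (see~\cite{SS03}), and the M-convexity of laminar convex functions is standard~\cite[Section~6.3]{M03}.
We prove the facts that we need.
\item
Lemma~\ref{lem:helly} is a weighted form of the Helly property of directed paths in a tree; compare Monma and Wei~\cite{MW86}.
Recovering an edge length as a minimum of four-point expressions goes back to Buneman~\cite{B71}.
\item
When all parts have two elements, \LAM\ amounts to recognizing network matrices.
In the related problem of recognizing graphic matroids, Tutte~\cite{T60} distributes the pieces to the two sides of a cut, and Geelen and Gerards~\cite{GG13} encode the choice of sides by equations over $\mathrm{GF}(2)$.
Pushing other cuts to one side of a fixed cut is familiar from Gomory and Hu~\cite{GH61}.
Our contribution here is the observation that such a step preserves 2-local cross-freeness.
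\end{itemize}

\paragraph{Notation.}
For $X\subseteq[n]$, let $\overline X:=[n]\setminus X$, and let $1_X$ be the characteristic function of $X$.
We write $X+i$ and $X-i$ for adding and deleting an element, and in examples we write $135$ for $\{1,3,5\}$.
A family may list a set more than once.
It is \emph{laminar} if any two members are disjoint or comparable under inclusion; a laminar family on $[n]$ has at most $2n$ distinct members.
Sets $X,Y$ \emph{cross on $W$} if $W$ meets all of $X\cap Y$, $X\setminus Y$, $Y\setminus X$, and $\overline X\cap\overline Y$.
Complementing $X$ or $Y$ does not affect this.
They \emph{cross} if they cross on $[n]$, and a family without a crossing pair is \emph{cross-free}.
Arithmetic operations and comparisons of reals take unit time.

\section{Laminar representation of QR-M${}_2$-convex functions}\label{sec:rep}

\subsection{Representation theorem}
An \emph{arc} is an ordered pair $(s,t)$ of elements of the same part, where $s=t$ is allowed.
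Let $g$ be a function~\eqref{eq:quadratic} that is finite on all transversals.
Then $b_{ij}$ is finite for $i,j$ in different parts.
For arcs $u=(s,t)$ and $v=(s',t')$ in different parts, define the \emph{second difference}
\begin{align*}
\Delta_g(u,v):=b_{ss'}-b_{st'}-b_{ts'}+b_{tt'}.
\end{align*}
If $S$ consists of one element from each of the other $r-2$ parts, this equals
\[
g(S+s+s')-g(S+s+t')-g(S+t+s')+g(S+t+t').
\]
Thus $\Delta_g$ depends only on the values of $g$ on transversals, and does so linearly.

For $X\subseteq[n]$, let $\ell_X$ be the quadratic function whose coefficients are $b_{ij}=1_X(i)1_X(j)$ and $b_i=0$, so that $\ell_X(B)=\binom{|B\cap X|}{2}$ for $|B|=r$.
Its second difference is
\begin{align}\label{eq:DeltaX}
\Delta_X(u,v):=\bigl(1_X(s)-1_X(t)\bigr)\bigl(1_X(s')-1_X(t')\bigr).
\end{align}
The following is the characterization in~\cite[Theorem~2.3]{HIMZ}, stated in terms of second differences.
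We prove it in Section~\ref{subsec:proof}.

\begin{thm}\label{thm:rep}
The function $f$ is QR-M${}_2$-convex if and only if
\begin{align}\label{eq:rep}
\Delta_f=\sum_{X\in\cL}c(X)\Delta_X
\end{align}
for some laminar family $\cL$ and positive weight $c$.
In this case, $f_1:=\sum_{X\in\cL}c(X)\ell_X$ and $f_2:=f-f_1$ are quadratic M-convex functions, where the subtraction is coefficientwise.
\end{thm}

\subsection{Reduction to \DECOMP\ and \LAM}
A set $X$ \emph{cuts} a part if both $X$ and $\overline X$ meet it.
The \emph{cutting support} $\ave X$ is the union of the parts cut by $X$.
We call $X$ and $Y$ \emph{equivalent}, and write $X\sim Y$, if $\ave X=\ave Y$ and $Y$ agrees on this set with $X$ or with $\overline X$.
By~\eqref{eq:DeltaX}, $X\sim Y$ implies $\Delta_X=\Delta_Y$.
For families, $\cF\sim\cG$ means that $\cG$ arises from $\cF$ by replacing each member with an equivalent set.
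A family is \emph{laminarizable} if it is equivalent to a laminar family.

\begin{description}
\item[\underline{\DECOMP}]
\item[Given:] The function $f$.
\item[Problem:] Either report correctly that $f$ is not QR-M${}_2$-convex, or find a family $\cF$ of at most $2n$ sets with nonempty cutting supports and a positive weight $c$ such that $\Delta_f=\sum_{X\in\cF}c(X)\Delta_X$.
If $f$ is QR-M${}_2$-convex, then $\cF$ must be laminarizable.
\end{description}
\begin{description}
\item[\underline{\LAM}]
\item[Given:] A family $\cF$ of at most $2n$ sets with nonempty cutting supports.
\item[Problem:] Find a laminar family $\cL\sim\cF$, or report that there is none.
\end{description}
Propositions~\ref{prop:decomp} and~\ref{prop:lam} solve these problems in $O(n^3)$ time, and the main theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Solve \DECOMP, and then \LAM\ for its output.
If $f$ is QR-M${}_2$-convex, neither reports a failure.
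Conversely, if neither reports a failure, then carrying the weights from $\cF$ to $\cL$ gives~\eqref{eq:rep}.
Theorem~\ref{thm:rep} provides the two summands, and their coefficients are computed in $O(n^2|\cL|)=O(n^3)$ time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rep}}\label{subsec:proof}
We first treat a single summand.

\begin{lem}\label{lem:summand}
Let $g$ be an M-convex function~\eqref{eq:quadratic} that is finite on all transversals.
Call $i,j$ \emph{parallel}, written $i\parallel j$, if $i=j$ or $b_{ij}=+\infty$.
\begin{description}
\item[{\rm(1)}] The relation $\parallel$ is an equivalence relation, and each of its classes lies within a part.
\item[{\rm(2)}] Let $N$ be the union of the parts that contain at least two classes.
Then $\Delta_g=\sum_{X\in\cL}c(X)\Delta_X$ for some laminar family $\cL$ of subsets of $N$ and positive weight $c$.
\end{description}
\end{lem}
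\begin{proof}
Let $i,j,k,l$ be distinct.
Suppose that there is a set $S$ of $r-2$ pairwise nonparallel elements, none of which is parallel to $i$, $j$, $k$, or $l$.
Then
\begin{align}\label{eq:four}
b_{ij}+b_{kl}\ge\min\{b_{ik}+b_{jl},\ b_{il}+b_{jk}\}.
\end{align}
Indeed, if the left-hand side is finite, apply~\eqref{eq:exchange} to $S+i+j$ and $S+k+l$; all other terms are finite and cancel.
Elements of different parts are not parallel.
Hence $S$ exists whenever $i,j,k,l$ lie in the union of two parts.

(1). Suppose $i\parallel k\parallel j$ for distinct $i,j,k$, and take $l$ in another part.
The right-hand side of~\eqref{eq:four} is infinite and $b_{kl}$ is finite, so $i\parallel j$.

(2). Let $s\ne t$ be parallel, and let $s'\ne t'$ belong to another part.
Applying~\eqref{eq:four} to $(i,j,k,l)=(s,s',t,t')$ and $(s,t',t,s')$ gives $b_{ss'}+b_{tt'}=b_{st'}+b_{ts'}$.
Thus $\Delta_g(u,v)=0$ if the ends of $u$ or of $v$ are parallel.
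The same equality shows that $\Delta_g(u,v)$ never changes when an end of an arc is replaced with a parallel element.

If $N$ contains at most one part, then $\Delta_g=0$ and we take $\cL=\emptyset$.
Otherwise there are at least $r+2$ classes, so $S$ exists for all distinct $i,j,k,l$.
Let $R$ consist of one element from each class, fix $o\in R$, and put $d_{ij}:=b_{ij}-b_{io}-b_{jo}$ for distinct $i,j\in R-o$.
With $l=o$, inequality~\eqref{eq:four} reads $d_{ij}\ge\min\{d_{ik},d_{jk}\}$.
Let $\theta_0<\dots<\theta_m$ be the values of $d$.
For $h=1,\dots,m$, the relation ``$i=j$ or $d_{ij}\ge\theta_h$'' is therefore an equivalence relation on $R-o$; give each of its blocks the weight $\theta_h-\theta_{h-1}$.
These partitions become finer as $h$ grows, so their blocks form a weighted laminar family $(\cL,c)$.
With $\gamma_o:=-\theta_0/2$ and $\gamma_i:=b_{io}+\theta_0/2$ for $i\in R-o$, we have
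\[
b_{ij}=\gamma_i+\gamma_j+\sum_{X\in\cL}c(X)1_X(i)1_X(j)\qquad(i,j\in R,\ i\ne j).
\]
The terms $\gamma_i$ cancel in second differences, so the desired identity holds for arcs with ends in $R$.
Replace each $X\in\cL$ with the union of the parallel classes of its elements.
By the preceding paragraph, the identity now holds for all arcs.
Finally, $X$ cuts no part outside $N$, so we may replace it with $X\cap N\sim X$.
Both replacements preserve laminarity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
(Only-if part).
Let $f=f_1+f_2$ with $f_1,f_2$ quadratic and M-convex.
Both are finite on all transversals, so Lemma~\ref{lem:summand} gives $\parallel_h$, $N_h$, and $\cL_h$ for $h=1,2$.
It suffices to show that $N_1\cap N_2=\emptyset$, since then $\cL_1\cup\cL_2$ is laminar and represents $\Delta_f=\Delta_{f_1}+\Delta_{f_2}$.

Suppose that $A_p\subseteq N_1\cap N_2$.
Then two elements of $A_p$ are parallel for neither function.
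To see this, take $i,j\in A_p$ with $i\nparallel_1j$.
If $i\parallel_2j$, take $k\in A_p$ outside their $\parallel_2$-class; then $i,k$ or $j,k$ is such a pair.
Add to this pair one element from each of $r-2$ other parts.
On the resulting set $f_1$ and $f_2$ are finite but $f$ is not, a contradiction.

(If part).
The function $f_2$ is finite exactly on the transversals, and $\Delta_{f_2}=0$.
Fix $o_p\in A_p$ for each $p$.
The coefficients of $f_2$ satisfy $b_{ij}=b_{io_q}+b_{o_pj}-b_{o_po_q}$ for $i\in A_p$, $j\in A_q$, $p\ne q$.
Hence, on transversals, $f_2$ is a sum of terms each depending on at most one part.
So~\eqref{eq:exchange} holds with equality when $j$ is the element of $B'$ in the part of $i$.

For $f_1$, let $|B|=|B'|=r$ and $i\in B\setminus B'$, and put $e(X):=|B\cap X|-|B'\cap X|$.
The nonempty sets in $\cL$, the singletons, and $[n]$ form a rooted tree under inclusion.
The value of $e$ at an inner node is the sum of its values at the children, and $e([n])=0$.
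We can therefore walk up from $\{i\}$ to the first node with $e\le0$, and then down through nodes with $e<0$ to a leaf $\{j\}$.
Then $j\in B'\setminus B$.
Each $X\in\cL$ containing $i$ but not $j$ has $e(X)>0$, and each containing $j$ but not $i$ has $e(X)<0$.
For these $X$, the exchange of $i$ and $j$ lowers the larger of $|B\cap X|$ and $|B'\cap X|$ by one and raises the smaller by one.
For all other $X$, it changes neither number.
The convexity of $k\mapsto\binom k2$ gives~\eqref{eq:exchange}.
\end{proof}

\section{Greedy algorithm for \DECOMP}\label{sec:decomp}

\subsection{Algorithm}
For a set $K$ of at least two arcs from pairwise different parts, let
\[
\mu(K):=\min\{\Delta_f(u,v)\mid u,v\in K,\ u\ne v\}.
\]
We call such a set a \emph{clique} if $\mu(K)>0$.
Reversing an arc changes the sign of $\Delta_f$, so a clique exists whenever $\Delta_f\ne0$.

\begin{description}
\item[Algorithm 1 (for \DECOMP):]
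\item[Step 0:] Set $\cF:=\emptyset$.
\item[Step 1:] If $\Delta_f=0$, output $(\cF,c)$ and stop.
Otherwise, if $|\cF|=2n$, report that the input is not QR-M${}_2$-convex and stop.
\item[Step 2:] Find an inclusion-wise maximal clique $K=\{(s_p,t_p)\mid p\in Q\}$, where $s_p,t_p\in A_p$.
Put $A_Q:=\bigcup_{p\in Q}A_p$.
\item[Step 3:] For $q\in Q$ and $j\in A_q$, let $K_j$ be $K$ with $(s_q,t_q)$ replaced by $(s_q,j)$. Put
\[
X:=\{j\in A_Q\mid\mu(K_j)\le0\},\qquad
\lambda:=\min\{\mu(K_j)\mid j\in A_Q\setminus X\}.
\]
\item[Step 4:] Add $X$ to $\cF$ with weight $\lambda$, replace $f$ with $f-\lambda\ell_X$, and go to Step~1.\qqed
\end{description}
For $p\in Q$ we have $\mu(K_{s_p})\le0$ and $K_{t_p}=K$, so $s_p\in X$ and $t_p\notin X$.
Thus, on every input, $\lambda$ is well-defined and positive, and $\ave X=A_Q\neq\emptyset$.

\begin{exmp}
Take the parts $123$, $45$, $67$ and the coefficients $b_{14}=b_{16}=b_{46}=3$ and $b_{24}=b_{26}=2$, all other finite coefficients being zero.
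The set $K=\{(1,3),(4,5),(6,7)\}$ is a maximal clique with $\mu(K)=3$ and $\mu(K_2)=1$.
The first round gives $X=146$ and $\lambda=1$.
In the second round the same clique has $\mu(K)=2$ and $\mu(K_2)=0$, which gives $X=1246$ and $\lambda=2$.
After that, $\Delta_f=0$.\qqed
\end{exmp}

\begin{prop}\label{prop:decomp}
Algorithm~{\rm1} is correct and takes $O(n^3)$ time.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:decomp}}
For the next two lemmas, suppose that~\eqref{eq:rep} holds with $\cL$ laminar and $c$ positive.
We may assume that no two members of $\cL$ are equivalent, since otherwise we can delete one and add its weight to the other.
In particular $|\cL|\le2n$.
Let $\cC$ be the cross-free family consisting of the members of $\cL$ and their complements, with $c(\overline Y):=c(Y)$.

An arc $(s,t)$ \emph{leaves} $Y$ if $s\in Y$ and $t\notin Y$. We use two observations.
\begin{description}
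\item[(C1)] If an arc leaves both $Y\in\cC$ and $Z\in\cC$, then $Y$ and $Z$ are comparable.
Indeed, they do not cross, while $Y\cap Z$ and $\overline Y\cap\overline Z$ are nonempty.
\item[(C2)] If $Y_1\subseteq Y_2\subseteq Y_3$ and an arc leaves $Y_1$ and $Y_3$, then it leaves $Y_2$.
\end{description}
Let $\cC(K)$ be the family of members of $\cC$ that every arc of $K$ leaves, and let $w(K)$ be its total weight.

\begin{lem}\label{lem:helly}
If $K$ consists of at least two arcs from pairwise different parts, then $w(K)=\max\{\mu(K),0\}$.
In particular, $K$ is a clique if and only if $\cC(K)\ne\emptyset$.
\end{lem}
\begin{proof}
First let $K=\{u,v\}$, and let $v'$ be the reverse of $v$.
By~\eqref{eq:DeltaX} and~\eqref{eq:rep},
\[
\Delta_f(u,v)=w(\{u,v\})-w(\{u,v'\}).
\]
A set left by $v$ is incomparable with a set left by $v'$.
By (C1) for $u$, one of the two terms is zero, and the formula follows.

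In general, $\cC(K)\subseteq\cC(\{u,v\})$ for all distinct $u,v\in K$, so it suffices to find a pair with equality.
Let $K'\subseteq K$ be minimal subject to $|K'|\ge2$ and $\cC(K')=\cC(K)$.
Suppose that $K'$ contains distinct arcs $u_1,u_2,u_3$.
By minimality, for $h=1,2,3$ there is $Y_h\in\cC(K'-u_h)$ that $u_h$ does not leave.
Any two of these sets are left by a common arc, so by (C1) we may assume $Y_1\subseteq Y_2\subseteq Y_3$.
Then $u_2$ leaves $Y_2$ by (C2), a contradiction.
\end{proof}

\begin{lem}\label{lem:extract}
The set $X$ and the number $\lambda$ in Step~{\rm3} satisfy $X\sim L$ and $\lambda=c(L)$ for some $L\in\cC$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:helly} and (C1), $\cC(K)$ is a nonempty chain. Let $L$ be its smallest member.
Every $Y\in\cC(K)$ has $\ave Y=A_Q$: if $Y$ cut a further part, an arc of that part would leave $Y$ and could be added to the clique $K$.

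Let $q\in Q$ and $j\in A_q$. We claim that every $Y\in\cC(K_j)$ contains $L$.
The two sets are comparable by (C1), because $K$ and $K_j$ share an arc.
If $Y\subsetneq L$, then $t_q\notin Y$ and hence $Y\in\cC(K)$, contrary to the choice of $L$.
This proves the claim.

Consequently $\cC(K_j)=\emptyset$ if $j\in L$, whereas $L\in\cC(K_j)$ if $j\notin L$.
Lemma~\ref{lem:helly} gives $X=L\cap A_Q\sim L$ and $\lambda\ge c(L)$.

It remains to find $j\in A_Q$ with $\cC(K_j)=\{L\}$.
If $\cC(K)=\{L\}$, take any $j=t_q$.
Otherwise let $L'$ be the second smallest member of $\cC(K)$.
The sets $L$ and $L'$ are neither equal nor complementary, so they are not equivalent.
As both have cutting support $A_Q$, there is $j\in(L'\setminus L)\cap A_Q$.
Any $Y\in\cC(K_j)$ is comparable with $L'$ and misses $j$, so $L\subseteq Y\subsetneq L'$.
By (C2), $Y\in\cC(K)$, and hence $Y=L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
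(Validity).
By Steps~1 and~4, any output $(\cF,c)$ represents the second difference of the input and has $|\cF|\le2n$.
Suppose that the input is QR-M${}_2$-convex, and take $\cL$ as above by Theorem~\ref{thm:rep}.
By Lemma~\ref{lem:extract}, a round deletes exactly one term from~\eqref{eq:rep} and adds an equivalent set to $\cF$.
The remaining terms again satisfy the assumptions of the lemmas.
Hence $\Delta_f=0$ after at most $|\cL|\le2n$ rounds.
The algorithm then outputs a family equivalent to a subfamily of $\cL$, which is laminar.

(Complexity).
We show that a round takes $O(n^2)$ time. This is clear for Step~4.
Fix $o_p\in A_p$ for each $p$.
Every value of $\Delta_f$ is a signed sum of four values of the form $\Delta_f((i,o_p),(j,o_q))$.
Scanning these $O(n^2)$ values either shows that $\Delta_f=0$ or yields a clique of two arcs.

To make this clique maximal, visit the other parts once each, in nonincreasing order of size, and add an arc whenever possible.
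The $k$th visited part $A$ has $|A|\le n/k$, and each of its $|A|^2$ arcs is tested against at most $k+1$ arcs.
This costs $O(n|A|)$, and $O(n^2)$ in total.

For Step~3, let $\lambda_j$ be the minimum of $\Delta_f$ over the pairs in $K_j$ that involve $(s_q,j)$.
All $\lambda_j$ are found in $O(nr)$ time.
The other pairs in $K_j$ lie in $K$, so their values are at least $\mu(K)=\min_{p\in Q}\lambda_{t_p}>0$.
Hence using $\lambda_j$ in place of $\mu(K_j)$ changes neither $X$ nor $\lambda$.
\end{proof}

\section{Pivoting algorithm for \LAM}\label{sec:lam}
Let $\cF$ be a family of at most $2n$ sets with nonempty cutting supports.

\subsection{Finding a 2-locally cross-free family}
A family is \emph{2-locally cross-free} if no two members $X,Y$ cross on $\ave X\cup\ave Y$.
Every laminar family has this property.

\begin{lem}\label{lem:sat}
In $O(n^3)$ time, we can find a 2-locally cross-free family $\cG\sim\cF$ or determine that there is none.
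\end{lem}
\begin{proof}
Since complementation does not affect crossing, we may look for sets $X^*\sim X$ that agree with $X\in\cF$ on $\ave X$.
Such a set is specified by one Boolean variable $z_{X,p}$ for each part $A_p$ outside $\ave X$, namely the constant value of $1_{X^*}$ on $A_p$.

Two sets $X^*,Y^*$ do not cross on $\ave X\cup\ave Y$ if and only if some pattern $(\alpha,\beta)\in\{0,1\}^2$ differs from $(1_{X^*}(i),1_{Y^*}(i))$ for all $i\in\ave X\cup\ave Y$.
A characteristic function takes both values on a part that is cut, so the condition on $(\alpha,\beta)$ is
\begin{align*}
(\alpha,\beta)&\ne(1_X(i),1_Y(i))&&(i\in\ave X\cap\ave Y),\\
\alpha&\ne z_{X,p}&&(A_p\subseteq\ave Y\setminus\ave X),\\
\beta&\ne z_{Y,p}&&(A_p\subseteq\ave X\setminus\ave Y).
\end{align*}
Introduce new variables $\alpha,\beta$ for each pair of members of $\cF$.
We obtain $O(n^3)$ constraints, each on two Boolean variables.
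This is a 2-SAT problem, which is solved in linear time~\cite{APT79}.
\end{proof}

\subsection{Constructing a laminar family}
Let $\cG\sim\cF$ be 2-locally cross-free, and fix $X\in\cG$.
Any other member $Y$ does not cross $X$ on $\ave X\cup\ave Y$.
So, after complementing $Y$ if necessary, we can choose a side $X_Y\in\{X,\overline X\}$ with
\begin{align}\label{eq:side}
Y\cap(\ave X\cup\ave Y)\subseteq X_Y.
\end{align}
\emph{Pivoting on $X$} keeps $X$ and replaces every other member $Y$ with $Y':=Y\cap X_Y$.

\begin{description}
\item[Algorithm 2 (for \LAM):]
\item[Step 1:] Find a 2-locally cross-free family $\cG\sim\cF$.
If there is none, report that $\cF$ is not laminarizable and stop.
\item[Step 2:] For $k=1,\dots,|\cG|$, pivot on the current $k$th member of $\cG$.
\item[Step 3:] Complement each member that contains the element $1$, and output the family.\qqed
\end{description}

\begin{exmp}
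Take the parts $12,34,56,78$ and the sets $X=1356$, $Y=1347$, $Z=1578$.
This 2-locally cross-free family is used in~\cite[Remark~4.5]{HIMZ} to show that uncrossing a single pair can fail.
Pivoting on $X$ replaces $Y$ with $\overline Y\cap\overline X=28$ and $Z$ with $Z\cap X=15$.
The result $\{1356,28,15\}$ is laminar.\qqed
\end{exmp}

\begin{prop}\label{prop:lam}
Algorithm~{\rm2} is correct and takes $O(n^3)$ time.
\end{prop}
The proof rests on the following lemma.

\begin{lem}\label{lem:pivot}
Pivoting on $X$ has the following properties, where $Y,Z$ are other members of $\cG$.
\begin{description}
\item[{\rm(1)}] $Y'\sim Y$, and $Y'$ does not cross $X$.
\item[{\rm(2)}] Let $W=\ave Y\cup\ave Z$ or $W=[n]$. If $Y,Z$ do not cross on $W$, then neither do $Y',Z'$.
\end{description}
\end{lem}
\begin{proof}
We may assume that the complementations needed for~\eqref{eq:side} have been made.

(1). By~\eqref{eq:side}, $Y'$ agrees with $Y$ on $\ave X\cup\ave Y$.
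Any other part is cut by neither $Y$ nor $X_Y$, and hence not by $Y'$.
So $Y'\sim Y$. The second assertion follows from $Y'\subseteq X_Y$.

(2). If $X_Y\ne X_Z$, then $Y'$ and $Z'$ are disjoint.
By symmetry, we may therefore assume $X_Y=X_Z=X$.
The sets $Y\cap Z$, $Y\setminus Z$, and $Z\setminus Y$ can only shrink when $Y$ and $Z$ are both intersected with $X$, so we are done if $W$ misses one of them.
The remaining case is $W\subseteq Y\cup Z$.

A part cut by $X$ has an element outside $X$, and by~\eqref{eq:side} this element lies in neither $Y$ nor $Z$.
Since $W$ is a union of parts, it follows that $W\cap\ave X=\emptyset$.
As $\ave X\ne\emptyset$, we have $W\ne[n]$, and thus $W=\ave Y\cup\ave Z$.
A part cut by $Y$ has an element of $Y$, which lies in $X$ by~\eqref{eq:side}.
This part is not cut by $X$, and so it is contained in $X$.
The same holds for $Z$.
Therefore $W\subseteq X\cap(Y\cup Z)=Y'\cup Z'$, and $Y',Z'$ do not cross on $W$.
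\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lam}]
(Validity).
A rejection in Step~1 is correct because laminar families are 2-locally cross-free.
By Lemma~\ref{lem:pivot}~(1), and~(2) with $W=\ave Y\cup\ave Z$, the family remains equivalent to $\cF$ and 2-locally cross-free throughout Step~2.
By~(1), and~(2) with $W=[n]$, pivoting removes all crossings that involve the pivot and creates no new crossing.
Hence the family is cross-free after Step~2.
After Step~3, any two members $Y,Z$ also satisfy $1\in\overline Y\cap\overline Z$, so they are disjoint or comparable.

(Complexity).
Step~1 takes $O(n^3)$ time by Lemma~\ref{lem:sat}.
Step~2 performs at most $2n$ pivots, each of which spends $O(n)$ time on each of at most $2n$ members.
Step~3 takes $O(n^2)$ time.
\end{proof}

\end{document}
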